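\documentclass[11pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
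\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Integration of Nijenhuis Pencils and the Linearization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a left-symmetric algebra with a right identity is non-degenerate in the analytic category if, and only if, it is rigid. This solves the linearization problem for Nijenhuis operators, in every dimension, for this class of algebras. The same criterion holds in the smooth category when the right multiplications have real spectrum. In particular, every smooth Nijenhuis operator with linear part $\diag(x_1,\dots,x_n)$ is linearizable. The proof recovers a Nijenhuis operator $L$ from a multiplicative tensor attached to the holomorphic groupoid of the pencil $L-\lambda$.
\end{abstract}

\tableofcontents

\section{Introduction}

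A Nijenhuis operator is a $(1,1)$-tensor whose Nijenhuis torsion vanishes. At a point where such an operator is zero, its linear part makes the tangent space into a left-symmetric algebra, just as the linear part of a Poisson tensor defines a Lie algebra. A left-symmetric algebra is called \emph{non-degenerate} if every Nijenhuis operator with this linear part becomes linear in suitable coordinates. In Poisson geometry, the basic results on non-degeneracy are the theorems of Conn \cite{Conn}. The corresponding question for Nijenhuis operators is the linearization problem \cite{BMMT,BKM,Kon}:

\begin{quote}
\textbf{Problem 1.} Which left-symmetric algebras are non-degenerate?
\end{quote}

Konyaev answered it in dimension two \cite{Kon,Kon2}. Bolsinov, Konyaev and Matveev proved that the algebra $\RR^n$, whose operator is $\diag(x_1,\dots,x_n)$, is non-degenerate in the formal and analytic categories \cite{BKM}. Analytic non-degeneracy in dimension three was studied recently by Manenti and Scapucci \cite{MS}. We know of no earlier criterion valid in all dimensions, and of no smooth linearization theorem above dimension two. Even the following has remained unanswered:

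\begin{quote}
\textbf{Problem 2.} Is a smooth Nijenhuis operator with linear part $\diag(x_1,\dots,x_n)$ smoothly linearizable?
\end{quote}

We solve Problem~2, and we solve the analytic Problem~1 for all algebras with a right identity. These are the algebras defined by linear representations with an open orbit and discrete stabilizer. They include the unital associative algebras and Vinberg's algebras of homogeneous cones. Such an algebra turns out to be analytically non-degenerate exactly when it is \emph{rigid}, that is, isomorphic to all nearby left-symmetric algebras. If its right multiplications have real spectrum, the same is true smoothly (Theorem~\ref{thm:main}). For a unital algebra, rigid or not, we classify all analytic Nijenhuis operators with that linear part (Theorem~\ref{thm:class}).

Our proof uses a theorem of Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}. They integrate a holomorphic Lie algebroid by treating multiplication by $i$ as a multiplicative Nijenhuis tensor. A similar tensor appears here, with $i$ replaced by a spectral parameter $\lambda$. The pencil $L-\lambda$ is the anchor of a holomorphic Lie algebroid, which integrates to a holomorphic groupoid $\Gamma$. Multiplication by $\lambda$ is a multiplicative tensor on the groupoid of holomorphic discs in $\Gamma$, and the tensor it induces on the orbit space is $L$. Hence, to compare two Nijenhuis operators, one may use coordinate changes \emph{that depend on $\lambda$} (Theorem~\ref{thm:pencil}). With this freedom, a unit provides a contracting vector field for each $\lambda$, and what remains of $L$ is a curve of linear Lie algebras.

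Several ingredients have earlier sources. The Lie algebroid of a Nijenhuis operator is due to Kosmann-Schwarzbach and Magri \cite{KSM}, and its integration is studied in \cite{PSV}. Spaces fibered over the $\lambda$-line are used to describe related structures by Zakharevich \cite{Zakh} and Bielawski \cite{Biel}. Linearization by Euler-like vector fields is developed in \cite{BLM}.

As applications, we determine the non-degenerate algebras in the associative and in the completely reducible case. We also show that, in dimension five, functional independence of the coefficients of the characteristic polynomial does not imply non-degeneracy. We do not treat algebras without a right identity, for which small divisors occur already in dimension two. For algebras with non-real spectrum, we prove only that rigidity is necessary for smooth non-degeneracy.

We end with some notation. The field $\KK$ is $\RR$ or $\CC$, and $V=\KK^n$. \emph{Analytic} means $\KK$-analytic, and \emph{smooth} means $C^\infty$ with $\KK=\RR$. Functions and tensors on $V$ or $V\times\KK$ are germs at the origin, and $O(2)$ stands for terms of order at least two in all variables. Vectors of $V$ are identified with constant vector fields. For a $(1,1)$-tensor $L$ we write
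\[ [X,Y]_L=[LX,Y]+[X,LY]-L[X,Y],\qquad \cN_L(X,Y)=[LX,LY]-L[X,Y]_L . \]

\section{Nijenhuis operators and holomorphic Lie groupoids}

\subsection{Left-symmetric algebras}

Let $L$ be a Nijenhuis operator on $V$ with $L(0)=0$, and let $R$ be its linear part. Define a product and its left multiplications by
\[ \xi*x=R(x)\xi=\ell_\xi x . \]
The lowest order term of $\cN_L$ is $\cN_R$, and the equation $\cN_R=0$ reads
\[ [\ell_\xi,\ell_\eta]=\ell_{\xi*\eta-\eta*\xi}. \]
A product with this property is called \emph{left-symmetric}, and $\fa=(V,*)$ is the \emph{isotropy algebra} of $L$.

\begin{defn}
A left-symmetric algebra $\fa$ is analytically (resp.\ smoothly) non-degenerate if every analytic (resp.\ smooth) Nijenhuis operator with isotropy algebra $\fa$ is carried to $R$ by an analytic (resp.\ smooth) diffeomorphism. It is rigid if every left-symmetric product on $V$ close enough to $*$ is isomorphic to $*$.
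\end{defn}

A \emph{right identity} is a vector $e$ with $R(e)=\id$. It is a \emph{unit} if also $\ell_e=\id$. Let $\cS$ be the variety of $n$-dimensional Lie subalgebras of $\gl(V)$. If $e$ is a right identity, then
\[ \fg=\{\ell_\xi \mid \xi\in V\} \]
belongs to $\cS$ and $\fg e=V$. Conversely, any $\fg\in\cS$ with $\fg e=V$ defines a left-symmetric product with right identity $e$: one takes for $\ell_\xi$ the element of $\fg$ sending $e$ to $\xi$. The vector $e$ is a unit exactly when $\id\in\fg$.

\subsection{The pencil of a Nijenhuis operator}

Let $L$ be a $(1,1)$-tensor on $V$ with $L(0)=0$. Its \emph{pencil} $\cF_L$ is the module, over the functions of $(x,\lambda)\in V\times\KK$, generated by the vector fields $(L(x)-\lambda)\xi$, $\xi\in V$. All its elements are tangent to the slices $\lambda=\mathrm{const}$.

Given a disc $\Delta\subset\CC$ centered at $0$, let $H$ be the Banach space of bounded holomorphic maps $\Delta\to\CC^n$.

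\begin{lem}\label{lem:div}
\begin{enumerate}
\item If a matrix $M$ has its spectrum in $\Delta$, then $H=\CC^n\oplus(M-\lambda)H$. The projection onto $\CC^n$ is
\[ \ev_M\Big(\sum\lambda^kh_k\Big)=\sum M^kh_k, \]
and $\ev_M(\lambda h)=M\ev_M(h)$.
\item Assume that $L$ is analytic, or that $L$ is smooth and every $L(x)$ has real spectrum. Then an element of $\cF_L$ which does not depend on $\lambda$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have
\[ h-\ev_M(h)=(\lambda-M)\sum_{k\ge1}\ \sum_{i+j=k-1}\lambda^iM^jh_k . \]
The series is holomorphic on $\Delta$. It is bounded because $(\lambda-M)^{-1}$ is bounded near $\partial\Delta$. Moreover, $\ev_M$ fixes constants and annihilates $(M-\lambda)H$.

(2) Suppose that $X(x)=(L(x)-\lambda)\zeta(x,\lambda)$. For small $x$, every eigenvalue of $L(x)$ lies in the domain of $\zeta(x,\cdot)$, after complexification in the analytic case. So the rational function $(L(x)-\lambda)^{-1}X(x)$ has no pole. As it vanishes at infinity, $X(x)=0$.
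\end{proof}

\begin{prop}\label{prop:inv}
If $\cN_L=0$, then $\cF_L$ is involutive. The converse holds when $L$ is analytic.
\end{prop}

\begin{proof}
For $\xi,\eta\in V$,
\begin{equation}\label{eq:br}
[(L-\lambda)\xi,(L-\lambda)\eta]=(L-\lambda)[\xi,\eta]_{L}+\cN_L(\xi,\eta).
\end{equation}
The last term does not depend on $\lambda$, so Lemma~\ref{lem:div}(2) applies to it.
\end{proof}

\subsection{Integration of the pencil}

In this subsection, $L$ is a holomorphic Nijenhuis operator on $V=\CC^n$ with $L(0)=0$. The trivial bundle with fiber $V$ over a neighborhood of $0$ in $V\times\CC$ is a holomorphic Lie algebroid $A$, with bracket $[\cdot,\cdot]_{L-\lambda}$ and anchor
\[ \rho(x,\lambda)=L(x)-\lambda \]
\cite{KSM}. The anchor is injective on a dense open set, so the underlying real Lie algebroid is integrable \cite{Deb,CF}. We can therefore apply the following result.

\begin{thm}[\cite{LSX}]
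Let $A$ be a holomorphic Lie algebroid. An $s$-connected and $s$-simply connected Lie groupoid integrating the underlying real Lie algebroid carries a complex structure for which it is a holomorphic Lie groupoid with Lie algebroid $A$.
\end{thm}

Let $\Gamma$ be this groupoid. The time-one flows of the right invariant vector fields defined by the constant sections $\xi\in V$ give holomorphic coordinates $(\xi,x,\lambda)$ on $\Gamma$ near the unit at the origin. In these coordinates, the units are given by $\xi=0$ and
\[ s(\xi,x,\lambda)=(x,\lambda),\qquad t(\xi,x,\lambda)=(\tau(\xi,x,\lambda),\lambda), \]
where $\tau(\xi,\cdot,\lambda)$ is the time-one flow of $(L-\lambda)\xi$.

The right invariant vector fields span $\ker ds$ and are $t$-related to their anchors. The left invariant ones lie in $\ker dt$ and are $s$-related, up to sign, to their anchors. These two facts give, in turn,
\begin{equation}\label{eq:tau}
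\partial_\xi\tau=\rho(\tau,\lambda)\,C,\qquad \partial_x\tau\cdot\rho(x,\lambda)=\rho(\tau,\lambda)\,C'
\end{equation}
for some holomorphic matrices $C$ and $C'$. Since $\rho$ is generically invertible, $C=C'=\id$ along the units. We shrink the chart so that $C$, $C'$ and $\partial_x\tau$ are invertible.

The holomorphic sections over $\Delta$ of the function $\lambda:\Gamma\to\CC$ form a groupoid. Its objects are the holomorphic discs $\sigma:\Delta\to V$ with values near $0$. Tangent vectors to either space of discs can be multiplied by $\lambda$. The differentials of the structure maps commute with this operation, which is thus a multiplicative $(1,1)$-tensor in the sense of \cite{LSX}. The next proposition identifies the local orbit space with $V$, and the induced tensor with $L$.

\begin{prop}\label{prop:orbit}
Let $\sigma_0(\lambda)=O(\lambda^2)$ be a germ of holomorphic curve in $V$. If $\Delta$ is small enough, there is a holomorphic map $\Pi:(H,\sigma_0)\to(V,0)$ such that, for all $\sigma$ near $\sigma_0$ and all $h\in H$,
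\begin{enumerate}
\item $\ker d\Pi_\sigma=(L(\sigma)-\lambda)H$;
\item $d\Pi_\sigma(\lambda h)=L(\Pi(\sigma))\,d\Pi_\sigma(h)$;
\item $d\Pi_{\sigma_0}(h)=h(0)$.
\end{enumerate}
If $L$ and $\sigma_0$ commute with complex conjugation, so does $\Pi$.
\end{prop}

\begin{proof}
Since $L(0)=0$, we have $\tau(\xi,0,\lambda)=\lambda\tau_1(\xi,\lambda)$, where $\tau_1(0,\lambda)=0$ and $\partial_\xi\tau_1(0,\lambda)=-\id$. By the implicit function theorem, there is a unique germ $\xi_0(\lambda)$ with $\xi_0(0)=0$ and $\tau(\xi_0(\lambda),0,\lambda)=\sigma_0(\lambda)$. Choose $\Delta$ so that the graph of $\xi_0$ over $\overline\Delta$ stays in our chart.

Consider the target map on the arrows issued from constant discs:
\[ T:(V\times H,(0,\xi_0))\to(H,\sigma_0),\qquad T(x,\xi)(\lambda)=\tau(\xi(\lambda),x,\lambda). \]
It is holomorphic. By Eq.~\eqref{eq:tau}, its differential is
\[ dT(v,\eta)=P\big(v+(L(x)-\lambda)K\eta\big), \]
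where $P=\partial_x\tau$ and $K=C'^{-1}C$ are evaluated along $(\xi(\lambda),x,\lambda)$. Both $P$ and $K$ are automorphisms of $H$ commuting with $\lambda$. By Lemma~\ref{lem:div}(1), $dT$ is invertible, so $T$ is a local biholomorphism.

Let $\Pi$ be the $V$-component of $T^{-1}$. At $\sigma=T(x,\xi)$ we get
\[ d\Pi_\sigma(h)=\ev_{L(x)}(P^{-1}h). \]
This gives (2). The kernel is $P(L(x)-\lambda)H$, which equals $(L(\sigma)-\lambda)H$ by Eq.~\eqref{eq:tau}. At $\sigma_0$ we have $L(x)=0$ and $P|_{\lambda=0}=\id$, whence (3). The last assertion follows from the uniqueness of $\xi_0$ and of $T^{-1}$.
\end{proof}

\subsection{Equivalence of pencils}

\begin{defn}
Two modules of vector fields on $V\times\KK$ are equivalent if one is carried to the other by a diffeomorphism $(x,\lambda)\mapsto(\Psi(x,\lambda),\lambda)$ with $\Psi=x+O(2)$.
\end{defn}

We come to the main result of this section.

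\begin{thm}\label{thm:pencil}
Let $L$ and $L'$ be analytic Nijenhuis operators vanishing at the origin. Then $\cF_L$ and $\cF_{L'}$ are analytically equivalent if, and only if, some analytic diffeomorphism $\phi=x+O(2)$ carries $L$ to $L'$.
\end{thm}

\begin{proof}
Given $\phi$, take $\Psi=\phi$. Conversely, let $\Psi$ be an equivalence, and complexify everything if $\KK=\RR$. Apply Proposition~\ref{prop:orbit} to $L'$ and $\sigma_0=\Psi(0,\cdot)$, with $\Delta$ small, and set
\[ \phi(x)=\Pi(\Psi(x,\cdot)). \]
Then $\phi$ is holomorphic, and it is real if the data are. We have $\phi(0)=0$, and $d\phi_0=\id$ by property (3).

Put $\sigma=\Psi(x,\cdot)$ and let $v\in V$. By hypothesis, $\partial_x\Psi\,(L(x)-\lambda)v$ belongs to $(L'(\sigma)-\lambda)H$. Properties (1) and (2) now give
\[ d\phi_x(L(x)v)=d\Pi_\sigma(\partial_x\Psi\,L(x)v)=d\Pi_\sigma(\lambda\,\partial_x\Psi\,v)=L'(\phi(x))\,d\phi_x(v). \qedhere \]
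\end{proof}

\section{Normal forms and linearization}

From now on, $\fa=(V,*)$ is a left-symmetric algebra with a right identity $e$, and $\fg\in\cS$ is its Lie algebra of left multiplications.

\subsection{Rigid algebras}

Let $\cC\subset\cS$ be the $GL(V)$-conjugacy class of $\fg$. As an orbit of an algebraic action, $\cC$ is a semi-algebraic, locally closed analytic submanifold of the Grassmannian, and the orbit map $GL(V)\to\cC$ is a submersion. In particular, a curve in $\cC$ through $\fg$ lifts locally to a curve of the same regularity through $\id\in GL(V)$.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item If $\cC$ is a neighborhood of $\fg$ in $\cS$, then $\fg$ is its own normalizer in $\gl(V)$. In particular, $e$ is a unit.
\item The algebra $\fa$ is rigid if, and only if, $\cC$ is a neighborhood of $\fg$ in $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every $\fh\in\cS$ carries the character
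\[ \theta_\fh(B)=\tr B-\tr(\ad_B|_\fh), \]
which is natural under conjugation. Under the identification $\xi\mapsto\ell_\xi$ of $V$ with $\fg$, the map $\ad_{\ell_\xi}$ becomes $\ell_\xi-R(\xi)$. Hence $\theta_\fg(\ell_\xi)=\tr R(\xi)$ and $\theta_\fg(\ell_e)=n$. So $\fk=\ker\theta_\fg$ is an ideal with $\fg=\fk\oplus\KK\ell_e$. Its normalizer $\fn$ in $\gl(V)$ contains the normalizer of $\fg$.

For $Y\in\fn$ and small $t$, the space $\fh_t=\fk\oplus\KK(\ell_e+tY)$ belongs to $\cS$. If $B\in\fk$, then $\ad_B$ maps $\fh_t$ into $\fk$, so its trace does not depend on $t$. Thus $\ker\theta_{\fh_t}=\fk$.

By hypothesis, $\fh_t=g_t\fg g_t^{-1}$ for a curve $g_t$ with $g_0=\id$. By naturality, $g_t$ normalizes $\fk$, so $X=\dot g_0$ lies in $\fn$. Differentiating the relation $g_t\ell_eg_t^{-1}\in\fh_t$ yields $[X,\ell_e]\equiv Y$ modulo $\fg$. Therefore $\ad_{\ell_e}$ is surjective on $\fn/\fg$, hence injective. It annihilates the class of any element normalizing $\fg$, which proves (1).

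(2) A subalgebra close to $\fg$ defines a product close to $*$, and an isomorphism of products conjugates their left multiplications. This proves one implication.

Conversely, assume that $\cC$ is a neighborhood of $\fg$, so that $e$ is a unit. Let $*'$ be a left-symmetric product close to $*$. Then $\ell'_e$ is close to $\id$, and the operator $D:\xi\mapsto e*'\xi-\xi*'e$ is close to $0$. Put $e'=(\ell'_e)^{-1}e$ and $\kappa(\xi)=\xi-\xi*'e'$. Then $\kappa(e)=0$, and left symmetry gives
\[ \kappa(D\xi)=\ell'_e\kappa(\xi)-\ell'_\xi\kappa(e)=\ell'_e\kappa(\xi). \]
The spectra of $D$ and $\ell'_e$ are disjoint, so $\kappa=0$ and $e'$ is a right identity for $*'$.

By hypothesis, $\{\ell'_\xi\}=g\fg g^{-1}$ with $g$ close to $\id$. The orbit of $e$ under the connected group of $\fg$ is open. After multiplying $g$ on the right by an element of this group, we may assume that $ge=e'$. Then $g\ell_\xi g^{-1}=\ell'_{g\xi}$, so $g$ is an isomorphism.
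\end{proof}

\subsection{The Nijenhuis operator of a deformation}

Let $\gamma:\lambda\mapsto\fg_\lambda$ be a germ of curve in $\cS$ with $\fg_0=\fg$. Denote by $\cF_\gamma$ the module generated by the vector fields
\[ x\mapsto B(\lambda)(x-\lambda e),\qquad B(\lambda)\in\fg_\lambda . \]
It is involutive. For the constant curve, $\cF_\gamma=\cF_R$. If $\gamma'$ is given by $\fg'_\lambda=g_\lambda\fg_\lambda g_\lambda^{-1}$ with $g_0=\id$, then
\begin{equation}\label{eq:gauge}
\Psi(x,\lambda)=\lambda e+g_\lambda(x-\lambda e)
\end{equation}
is an equivalence from $\cF_\gamma$ to $\cF_{\gamma'}$.

Each $\fg_\lambda$ defines a product with right identity $e$. When $\gamma$ is analytic, we expand its right multiplications as $\sum_k\lambda^kR_k(x)$, with $R_0=R$.

\begin{prop}\label{prop:Lgamma}
Let $\gamma$ be analytic. The equation
\begin{equation}\label{eq:fixed}
L=\sum_{k\geq0}L^kR_k(x)
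\end{equation}
has a unique analytic solution $L_\gamma$ vanishing at the origin. It is a Nijenhuis operator with isotropy algebra $\fa$ and pencil $\cF_\gamma$.
\end{prop}

\begin{proof}
The $R_k$ vanish at $x=0$, so the implicit function theorem gives a unique solution $L=R+O(2)$. The module $\cF_\gamma$ is generated by the columns of the matrix
\[ \sum_k\lambda^kR_k(x)-\lambda=(L-\lambda)\Big(\id-\sum_{k\ge1}\ \sum_{i+j=k-1}\lambda^iL^jR_k(x)\Big). \]
The last factor is invertible, so $\cF_\gamma=\cF_L$. By Proposition~\ref{prop:inv}, $\cN_L=0$.
\end{proof}

\begin{lem}\label{lem:conj}
Let $\phi$, with $\phi(0)=0$, be an analytic (resp.\ formal) diffeomorphism carrying $L_\gamma$ to $L_{\gamma'}$. Then $g_\lambda=d\phi_{\lambda e}$ conjugates $\fg_\lambda$ to $\fg'_\lambda$, as analytic (resp.\ formal) curves. In particular, if $L_\gamma$ is formally linearizable, then $\fg_\lambda\in\cC$ for all small $\lambda$.
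\end{lem}

\begin{proof}
The map $\phi$ carries $\cF_\gamma$ to $\cF_{\gamma'}$. The elements of $\cF_\gamma$ vanish along $x=\lambda e$, and their linear parts there are the sections of $\lambda\mapsto\fg_\lambda$. So the elements of $\cF_{\gamma'}$ vanish along $x=\phi(\lambda e)$. Since the generators of $\cF_{\gamma'}$ are affine in $x$, the linear parts along this curve are the sections of $\lambda\mapsto\fg'_\lambda$. The differential of $\phi$ conjugates the linear parts.

If $\gamma'$ is constant and $\phi$ is formal, truncations of $g_\lambda$ give analytic curves in $\cC$ that agree with $\gamma$ to arbitrarily high order. Local analytic equations of $\cC$ therefore vanish identically on $\gamma$.
\end{proof}

\subsection{Normal form of the pencil}

We need the linearization theorem of Poincar\'e and Sternberg \cite{Ste} with a parameter, together with a formula for the linearizing map.

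\begin{lem}\label{lem:PS}
Let $Z=A_\lambda u+q(u,\lambda)$ be an analytic (resp.\ smooth) family of vector fields on $\KK^m$, with $A_0=\id$ and $q=O(|u|^2)$. Let $\varphi_t$ be the flow of $-Z$. Then
\[ \Phi=\lim_{t\to+\infty}e^{tA_\lambda}\varphi_t \]
exists near the origin and is analytic (resp.\ smooth) in $(u,\lambda)$. It satisfies $\Phi=u+O(|u|^2)$ and carries $Z$ to $A_\lambda u$.
\end{lem}

\begin{proof}
Take $\delta=1/10$, and restrict to a product of balls on which $\|\partial_uZ-\id\|<\delta$. In the analytic case, use complex balls. Then $|\varphi_t(u)|\le e^{-(1-\delta)t}|u|$ for $t\geq0$.

A partial derivative $w$ of $\varphi_t$ in $(u,\lambda)$ solves an equation $\dot w=-\partial_uZ\,w+F$. Because $Z(0,\lambda)=0$, each term of $F$ contains as a factor $\varphi_t$ or one of its derivatives of lower order. By induction, $w=O((1+t)^Ne^{-(1-\delta)t})$ for some $N$.

Now
\[ e^{tA_\lambda}\varphi_t(u)=u-\int_0^te^{rA_\lambda}q(\varphi_r(u),\lambda)\,dr . \]
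Each term of any derivative of $q(\varphi_r(u),\lambda)$ contains two decaying factors. So every derivative of the integrand is $O((1+r)^Ne^{-(1-3\delta)r})$ for some $N$, and the integral converges uniformly with all its derivatives. The limit is $u+O(|u|^2)$ and satisfies $\Phi\circ\varphi_t=e^{-tA_\lambda}\Phi$.
\end{proof}

\begin{prop}\label{prop:nf}
Assume that $e$ is a unit. Let $L$ be an analytic (resp.\ smooth) Nijenhuis operator with isotropy algebra $\fa$. Then $\cF_L$ is analytically (resp.\ smoothly) equivalent to $\cF_\gamma$ for some analytic (resp.\ smooth) curve $\gamma$ in $\cS$ through $\fg$.
\end{prop}

\begin{proof}
The vector field $Z=(L-\lambda)e=x-\lambda e+O(2)$ has a unique zero $c(\lambda)=\lambda e+O(\lambda^2)$ in each slice. Put $u=x-c(\lambda)$, and let $A_\lambda$ be the linear part of $Z$ at $u=0$. Then $A_0=\id$.

Let $e_1,\dots,e_n$ be a basis of $V$ and $X_i=(L-\lambda)e_i$. By Eq.~\eqref{eq:br},
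\[ [Z,X_i]=\sum_jb_{ij}X_j,\qquad\text{where}\quad \sum_jb_{ij}e_j=[e,e_i]_L . \]
At the origin, $[e,e_i]_L=e_i*e-e*e_i=0$. So the matrix $b(u,\lambda)$ vanishes at $(0,0)$. Write $b_\lambda=b(0,\lambda)$.

Apply Lemma~\ref{lem:PS} to the vector field on $V\times\KK^n$ whose value at $(u,w)$ is $(Z,(\id+b)w)$. Its flow is linear in $w$, so the linearizing map has the form
\[ (u,w)\mapsto(y(u,\lambda),G(u,\lambda)w),\qquad G(0,\lambda)=\id . \]
In the coordinates $y$ we have $Z=A_\lambda y$, and $G$ satisfies $Z(G)+Gb=b_\lambda G$. Hence the vector fields $Y_i=\sum_jG_{ij}X_j$ generate $\cF_L$, and the column $Y=(Y_i)$ satisfies $[Z,Y]=b_\lambda Y$. In integrated form,
\begin{equation}\label{eq:homog}
Y_i(y)=\sum_j(e^{tb_\lambda})_{ij}\;e^{tA_\lambda}Y_j(e^{-tA_\lambda}y),\qquad t\geq0 .
\end{equation}

The constant term, the linear term and the remainder of the Taylor expansion of $Y$ in $y$ each satisfy Eq.~\eqref{eq:homog}. For small $\lambda$, we have $\|b_\lambda\|<\delta$ and $\|A_\lambda-\id\|<\delta$, with $\delta=1/10$. The right hand side then expands constant terms by a factor at least $e^{(1-2\delta)t}$, so the constant term is zero. For the remainder, which is $O(|y|^2)$, the right hand side is $O(e^{-(1-4\delta)t})$, so the remainder is zero as well. Thus $Y_i=B_i(\lambda)y$ for some matrices $B_i(\lambda)$, and $B_i(0)=\ell_{e_i}$.

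Since $\cF_L$ is involutive, $[Y_i,Y_j]$ is a combination of the $Y_k$. Taking linear parts at $y=0$, we see that the $B_i(\lambda)$ span a Lie subalgebra $\fg_\lambda$. Finally, $\Psi=y+\lambda e=x+O(2)$ carries $\cF_L$ to $\cF_\gamma$.
\end{proof}

\begin{thm}\label{thm:class}
Let $\fa$ be a left-symmetric algebra with a unit. Every analytic Nijenhuis operator with isotropy algebra $\fa$ is carried to some $L_\gamma$ by an analytic diffeomorphism $x+O(2)$. Two operators $L_\gamma$ and $L_{\gamma'}$ are related by such a diffeomorphism if, and only if, $\fg'_\lambda=g_\lambda\fg_\lambda g_\lambda^{-1}$ for an analytic curve $g_\lambda$ in $GL(V)$ with $g_0=\id$.
\end{thm}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:nf} and \ref{prop:Lgamma} and Theorem~\ref{thm:pencil}. In the second, necessity is Lemma~\ref{lem:conj}. Sufficiency follows from Eq.~\eqref{eq:gauge} and Theorem~\ref{thm:pencil}.
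\end{proof}

\subsection{Smooth operators}

Holomorphic discs are not available for smooth operators. In their place we use an infinitesimal form of Theorem~\ref{thm:pencil}, which passes a symmetry of the pencil down to $V$.

\begin{prop}\label{prop:smooth}
Assume that $\KK=\RR$ and that every $R(x)$ has real spectrum. Let $L$ be a smooth Nijenhuis operator with isotropy algebra $\fa$. If $\cF_L$ is smoothly equivalent to $\cF_R$, then $L$ is smoothly linearizable.
\end{prop}

\begin{proof}
Let $\Psi$ be the equivalence, and put $y=\Psi-\lambda e$ and $f=\det R$.

\textsl{(1) The operator $L(x)$ has real spectrum for all small $x$.}

We have $\partial_x\Psi\,(L-\lambda)=R(y)B$ for some matrix $B$. It is invertible, because both modules are free on the given generators. So $\det(L(x)-\lambda)$ is the product of $f(y(x,\lambda))$ and a nowhere vanishing function.

Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $R$, which are continuous functions on $V$. Fix a small $r>0$. Since $y(0,\lambda)=-\lambda e+O(\lambda^2)$, all the $\mu_j(y(x,\lambda))$ are positive at $\lambda=-r$ and negative at $\lambda=r$, provided that $x$ is small. So each of them vanishes somewhere in $(-r,r)$.

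The polynomial $f$ is hyperbolic with respect to $e$. Therefore, at a point where $m$ of the $\mu_j$ vanish, $f$ vanishes to order $m$ \cite[Lemma 8.7.2]{Hor}. It follows that the polynomial $\det(L(x)-\lambda)$ has at least $n$ real roots, counted with multiplicity.

\textsl{(2) There is a vector field $E=x+O(2)$ on $V$ with $\cL_EL=L$.}

The Euler vector field of $V\times\RR$ preserves $\cF_R$. Its pullback by the equivalence preserves $\cF_L$ and has the form $W+\lambda\partial_\lambda$, where $W=x+O(2)$ is tangent to the slices. By the Malgrange division theorem \cite[Theorem 7.5.6]{Hor},
\[ W=\det(L-\lambda)\,Q+\sum_{k<n}\lambda^kW_k(x). \]
The first term lies in $\cF_L$ by Cramer's rule. Hence $W=E+(L-\lambda)\zeta$, with $E=\sum L^kW_k$ independent of $\lambda$. Setting $x=0$ shows that $E(0)=0$ and $\zeta(0,0)=0$, so $E=x+O(2)$.

As $\cF_L$ is involutive, $E+\lambda\partial_\lambda$ preserves it. For $\xi\in V$,
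\[ [E+\lambda\partial_\lambda,(L-\lambda)\xi]=(\cL_EL-L)\xi+(L-\lambda)(\xi+[E,\xi]). \]
Thus $(\cL_EL-L)\xi\in\cF_L$. By step (1) and Lemma~\ref{lem:div}(2), $\cL_EL=L$.

Finally, Lemma~\ref{lem:PS} gives coordinates $x+O(2)$ in which $E$ is the Euler vector field. In these coordinates, the entries of $L$ are smooth and homogeneous of degree one, hence linear.
\end{proof}

\subsection{Non-degenerate algebras}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $\fa$ be a left-symmetric algebra over $\RR$ or $\CC$ with a right identity. The following are equivalent:
\begin{enumerate}
\item $\fa$ is rigid;
\item $\fa$ is analytically non-degenerate;
\item every analytic Nijenhuis operator with isotropy algebra $\fa$ is formally linearizable.
\end{enumerate}
Over $\RR$, these conditions are necessary for $\fa$ to be smoothly non-degenerate. They are also sufficient if all right multiplications of $\fa$ have real spectrum.
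\end{thm}

\begin{proof}
Assume that $\fa$ is rigid, and let $L$ be an analytic or smooth Nijenhuis operator with isotropy algebra $\fa$. By Lemma~\ref{lem:rigid}, $e$ is a unit and $\cC$ is a neighborhood of $\fg$ in $\cS$. By Proposition~\ref{prop:nf}, $\cF_L$ is equivalent to some $\cF_\gamma$. The curve $\gamma$ lies in $\cC$, so it lifts to $GL(V)$, and Eq.~\eqref{eq:gauge} shows that $\cF_\gamma$ is equivalent to $\cF_R$. In the analytic case, Theorem~\ref{thm:pencil} linearizes $L$. In the smooth case with real spectrum, Proposition~\ref{prop:smooth} does.

Condition (3) follows from (2). It also follows from smooth non-degeneracy, by taking Taylor series.

It remains to show that (3) implies (1). If $\fa$ is not rigid, then by Lemma~\ref{lem:rigid}(2), $\fg$ is in the closure of the semi-algebraic set $\cS\setminus\cC$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} provides a real analytic curve $\gamma$ in $\cS$ with $\fg_0=\fg$ and $\fg_\lambda\notin\cC$ for small $\lambda>0$. If $\KK=\CC$, extend it holomorphically; the extension stays in $\cS$. By Lemma~\ref{lem:conj}, $L_\gamma$ is not formally linearizable.
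\end{proof}

In practice, rigidity is checked with a theorem of Richardson \cite{Rich}: if $H^1(\fg,\gl(V)/\fg)=0$, then $\cC$ is a neighborhood of $\fg$ in $\cS$. A left-symmetric algebra never has a semisimple Lie algebra, so the next statement is the closest analogue of Conn's analytic theorem.

\begin{cor}\label{cor:red}
Assume that $\fa$ has a right identity and that $\fg$ acts completely reducibly on $V$. Then $\fa$ is analytically non-degenerate if, and only if, $\fg$ contains its centralizer in $\gl(V)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:rigid}. For the converse, note that $\fg$ is reductive and $\gl(V)$ is a completely reducible $\fg$-module. The hypothesis says that $\gl(V)/\fg$ has no nonzero invariant. So its cohomology vanishes \cite[Theorem 10]{HS}, and $\fa$ is rigid.
\end{proof}

\begin{cor}\label{cor:ass}
A unital associative algebra is analytically non-degenerate if, and only if, it is a product of fields. The algebra $\RR^n$ is smoothly non-degenerate.
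\end{cor}

\begin{proof}
A product of fields satisfies the condition of Corollary~\ref{cor:red}. For $\RR^n$ the spectrum is real, so Theorem~\ref{thm:main} also gives the smooth statement.

Conversely, let $\fa$ be rigid, so that $\fg$ is its own normalizer. By associativity, $R(c)$ centralizes $\fg$ for each $c$. Hence $R(c)\in\fg$, so $R(c)=\ell_c$ and $\fa$ is commutative. A derivation of $\fa$ normalizes $\fg$ and annihilates $e$, so it is zero. But a local factor of $\fa$ with maximal ideal $\fm\neq0$ has a nonzero derivation, given by any nonzero map, linear over a coefficient field, from $\fm/\fm^2$ to the socle. Thus every local factor is a field.
\end{proof}

The last assertion of Corollary~\ref{cor:ass} answers Problem~2.

\subsection{Examples}

\begin{example}
Let $V$ be the algebra of $m\times m$ matrices, $m\ge2$, and let $c\ne0$ be a traceless matrix. Let $\fg_\lambda$ be spanned by the left multiplications by traceless matrices and the map $x\mapsto x+m\lambda\,xc$. This deformation goes back to Helmstetter \cite{Helm}. The corresponding product is $\xi x+\lambda\tr(\xi)(xc-cx)$. Since $R_1(x)^2=0$, Eq.~\eqref{eq:fixed} gives the quadratic Nijenhuis operator
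\[ L(x)\xi=\xi x+\tr(\xi)\,(xc-cx)\,x . \]
For $\lambda\neq0$, $\fg_\lambda$ does not contain $\id$. By Lemma~\ref{lem:conj}, $L$ is not formally linearizable.
\end{example}

\begin{example}
Let $V$ be the space of $m\times(m+1)$ matrices. Let $\fg$ be spanned by $\gl_m$ acting on the left and the diagonal matrices acting on the right. It has dimension $m(m+1)$. The orbit of a matrix $e$ whose maximal minors are all nonzero is open. The columns are pairwise non-isomorphic, absolutely irreducible $\fg$-modules, so the centralizer consists of the rescalings of the columns and lies in $\fg$. By Corollary~\ref{cor:red}, the resulting algebra is analytically non-degenerate. The same argument applies to the representation spaces of Dynkin quivers with a root as dimension vector, whose discriminants are studied in \cite{BM}.
\end{example}

\begin{example}
Let $V$ be the space of real symmetric $m\times m$ matrices, and let $e$ be the identity matrix. The Lie algebra $\fb$ of lower triangular matrices acts by $B\cdot x=Bx+xB^{T}$. This defines Vinberg's algebra of the positive definite cone \cite{Vin}, which we claim is \emph{smoothly} non-degenerate.

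A complex symmetric matrix with nonzero leading principal minors has the form $TT^{T}$ with $T$ lower triangular, so it lies in the open orbit. Hence $R(x)-\lambda=R(x-\lambda e)$ is invertible unless $\lambda$ is an eigenvalue of a leading principal submatrix of $x$. The spectrum of $R(x)$ is therefore real.

To check rigidity, write $\gl(V)=\gl_m\oplus W$ as $\gl_m$-modules. By Schur's lemma, $W$ has no trivial summand. The cohomology of $\fb$ is computed by the cochains of weight zero for the diagonal matrices, and there are none with values in $\gl_m/\fb$. By Kostant's theorem \cite{Kos}, the cohomology of the nilradical of $\fb$ with values in $W$ has no zero weight, so $H^\bullet(\fb,W)=0$. Thus $H^1(\fb,\gl(V)/\fb)=0$, and Theorem~\ref{thm:main} applies.
\end{example}

A left-symmetric algebra is called \emph{differentially non-degenerate} if the coefficients of the characteristic polynomial of $R(x)$ are functionally independent. In dimension two such algebras are non-degenerate \cite{Kon}. This is no longer so in dimension five.

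\begin{example}
Let $V=\KK[t]/(t^5)$, with elements $x=\sum x_kt^k$. Put $e=1+t^4$ and $D=t\frac{d}{dt}$. Let $\fg_\lambda$ be spanned by
\[ \id,\qquad D,\qquad N_1=t,\qquad N_2=t^2(\id+\lambda D),\qquad N_3=t^3 . \]
We have $[D,N_j]=jN_j$ and $[N_2,N_1]=\lambda N_3$, and the remaining brackets vanish. So $\fg_\lambda\in\cS$. Since $\fg_0e=V$, we obtain a unital left-symmetric algebra $\fa$. The derived algebra of $\fg_\lambda$ is abelian only for $\lambda=0$. Hence $\fa$ is not rigid, and by Theorem~\ref{thm:main} it is degenerate in every category.

Up to a constant, $f=\det R$ is the determinant of $x,tx,t^2x,t^3x,Dx$. This is $x_0^5$ times the coefficient of $t^4$ in $Dx/x$, namely
\[ x_0\,\big(4x_0^3x_4-4x_0^2x_1x_3-2x_0^2x_2^2+4x_0x_1^2x_2-x_1^4\big). \]
The second factor is the Cayley hypersurface \cite{EE}, and the product is a linear free divisor whose non-rigidity was observed by Torielli \cite{Tor}. The second factor is irreducible, being of degree one in $x_4$ with coprime coefficients, so $f$ is square-free.

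Since $\det(R(x)-\lambda)=f(x-\lambda e)$ and $f(e)\ne0$, the eigenvalues $\lambda_1,\dots,\lambda_5$ of $R(x)$ are distinct for generic complex $x$. They satisfy $d\lambda_i(e)=1$. They also satisfy $d\lambda_i\circ R=\lambda_i\,d\lambda_i$, as simple eigenvalues of a Nijenhuis operator always do \cite{BKM}. So the $d\lambda_i$ are linearly independent, and $\fa$ is differentially non-degenerate.
\end{example}

\end{document}
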